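\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\dist}{{\rm dist}}

\begin{document}

\title[Restricted invertibility on unconditional bases]{Restricted invertibility on unconditional bases through Kadison-Singer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the restricted invertibility principle of Bourgain and Tzafriri extends to spaces with an unconditional basis. Let $T$ be an operator with norm at most $M$ and unit diagonal on any $n$-dimensional space with a $1$-unconditional basis. We show that for $r\ge (80M)^8$ the basis can be split into $r$ parts, on each of which $T$ has an inverse of norm at most $4(2M)^{8\log n/\log r}$. In particular, the theorem of Bourgain and Tzafriri on submatrices of size $n^{1-\e}$ holds without its lower estimate assumption, and holds for a whole partition. The proof applies Kadison-Singer paving, derived here by the halving scheme of Friedland and Youssef, after a change of density with bounded oscillation. We also show that the estimate is optimal up to the constant in the exponent, even for a single submatrix and for uniformly convex spaces. Thus proportional restricted invertibility fails under the assumptions of Bourgain and Tzafriri, and paving fails on a subspace of $L_q$ with an unconditional basis for every $q>2$.
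\end{abstract}

\keywords{Restricted invertibility, Kadison-Singer, paving, unconditional bases, complemented subspaces}

\subjclass[2020]{Primary 46B07; Secondary 15A60, 46B15, 46B42}

\maketitle

\section{Introduction}

Let $X$ be the space $\R^n$ with a norm for which the canonical basis is $1$-unconditional, i.e. $\|x\|\le\|y\|$ whenever $|x|\le |y|$ coordinatewise. Given $\sigma\subset[n]$, we write $P_\sigma$ for the coordinate projection, $X_\sigma$ for its range, and $T_\sigma$ for the matrix $P_\sigma TP_\sigma$ acting on $X_\sigma$. Norms without a subscript, of vectors or of operators, refer to $X$.

\vskip 10pt

Let $d_X$ be the Banach-Mazur distance from $X$ to $\ell_2^n$. By John's theorem, $d_X\le\sqrt n$. Suppose that $X$ is $p$-convex and $q$-concave with $1\le p\le 2\le q<\infty$ (see \cite{LT}; in this paper the convexity and concavity constants are always $1$). Then $\|x\|_q\le\|x\|\le\|x\|_p$ once the basis is normalized, and so
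\begin{equation}\label{eq-dist}
d_X\le n^{1/p-1/q}.
\end{equation}

\vskip 10pt

We study the following problem. Given an operator $T$ on $X$ whose diagonal entries are equal to $1$, find a large set $\sigma$ for which $\|T_\sigma^{-1}\|$ is small. Such a set provides a factorization of the identity of $X_\sigma$ through $T$.

\vskip 10pt

For $X=\ell_p^n$, Bourgain and Tzafriri \cite{BT} found such a set of size proportional to $n$. For $p=2$, the solution of the Kadison-Singer problem by Marcus, Spielman and Srivastava \cite{MSS} even gives a partition of $[n]$ into a bounded number of such sets. Less is known for other bases. Bourgain and Tzafriri \cite[Section 6]{BT} obtained $|\sigma|\ge n^{1-\e}$, with a bound on the inverse depending on $\e$, provided that the normalized basis satisfies a lower estimate $\|x\|\ge c\|x\|_s$ for some $s<\infty$. Lechner \cite{Le} studied bases without this property, and obtained $|\sigma|\ge cn^{1/4}$ for subsymmetric ones.

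\vskip 10pt

The theorem of Bourgain and Tzafriri leaves three questions open. Is the lower estimate needed? Can the set be replaced by a partition? Under the lower estimate, can $n^{1-\e}$ be replaced by $cn$, as in $\ell_p^n$? Our main result answers the first two.

\begin{thm}\label{thm-main}
Let $X$ be an $n$-dimensional space with a $1$-unconditional basis, and let $T$ be an operator on $X$ with unit diagonal and $\|T\|\le M$. Then for any integer $r\ge(80M)^8$ there is a partition of $[n]$ into at most $r$ sets $\sigma$, for each of which $T_\sigma$ is invertible and
$$
\|T_\sigma^{-1}\|\le 4\,(2M)^{16\log d_X/\log r}\le 4\,(2M)^{8\log n/\log r}.
$$
\end{thm}

The two ends of the range of $r$ are of particular interest. With about $n^\e$ sets, the inverses are bounded independently of $n$. With a number of sets depending only on $M$ and $\e$, they are bounded by $4n^\e$. An operator whose diagonal entries have modulus at least $\delta$ reduces to this setting, with $M/\delta$ in place of $M$, on dividing by its diagonal.

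\vskip 10pt

The proof uses Euclidean paving, which we derive by a scheme of Friedland and Youssef \cite{FY}. The scheme is to halve the columns of a non-isotropic matrix repeatedly by means of \cite{MSS}, the errors forming a geometric series. An extension to several operators uses stacked matrices, which also appear in \cite{FY}. A direct transfer of such Euclidean estimates to $X$ loses a factor $d_X$, and needs a number of sets which is polynomial in $d_X$. We therefore first choose Euclidean coordinates adapted to both $T$ and $X$. The distortion is then paid only once in an arbitrarily long product, and we estimate the powers of $I-T_\sigma$ instead of its norm.

\vskip 10pt

Our second result answers the third question in the negative. It also shows that the trade-off in Theorem~\ref{thm-main} is the correct one.

\begin{thm}\label{thm-example}
Let $1\le p<q<\infty$, put $\gamma=1/p-1/q$, and let $r\ge2$ and $L\ge1$ be integers. There are a space $X$ of dimension $n$ with a $1$-unconditional basis and an operator $S$ on $X$ with zero diagonal so that
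$$
r^L\le n\le r^{400L/\gamma},\qquad \|S\|\le2,
$$
$X$ is lattice isometric to a sublattice of $\ell_q(\ell_p)$, and the following holds. For every $\sigma\subset[n]$ with $|\sigma|\ge n/r$ and every $0\le\lambda\le r$, the matrix $(I-\lambda S)_\sigma$ is invertible and
$$
\|S_\sigma\|\ge\frac12,\qquad \left\|\big((I-\lambda S)_\sigma\big)^{-1}\right\|\ge\frac{\lambda^L}{2}.
$$
\end{thm}

These spaces are $p$-convex and $q$-concave, so they satisfy the assumption of Bourgain and Tzafriri. They are uniformly convex when $p>1$, and they embed isometrically into $L_q$ when $p=2$. The idea is that a single norm can contain a large family of weighted norms, for each of which $S$ is bounded. Whichever $\sigma$ is chosen, one of the weights makes $S_\sigma$ look like a shift of length $L$.

\vskip 10pt

Both theorems are proved in Section~\ref{sec-proof}. In Section~\ref{sec-size} we put them together to obtain matching bounds. Section~\ref{sec-paving} deals with paving and with infinite dimensional spaces, and Section~\ref{sec-compl} with complemented subspaces.

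\bigskip

\section{Proofs of the main results}\label{sec-proof}

We rely on two known theorems. The first is the halving step of \cite{FY}, which is derived there from \cite{MSS}.

\begin{thm}\cite[Corollary 2.3]{FY}\label{thm-halving}
Let $B$ be a matrix whose columns have Euclidean norm at most $\eta$. Then there is a set $\sigma$ of column indices so that
$$
\|2BP_\sigma B^*-BB^*\|_{2\to2}\le\big(\|B\|_{2\to2}+\sqrt2\,\eta\big)^2-\|B\|_{2\to2}^2 .
$$
\end{thm}

The left side is unchanged when $\sigma$ is replaced by its complement. Hence both halves $\tau\in\{\sigma,\sigma^c\}$ satisfy
\begin{equation}\label{eq-halving}
\|BP_\tau\|_{2\to2}\le \|B\|_{2\to2}/\sqrt2+\eta .
\end{equation}

The second is Krivine's form of Grothendieck's inequality. Here and below, operations on vectors are coordinatewise.

\begin{thm}\cite[Theorem 1.f.14]{LT}\label{thm-krivine}
Let $S$ be an operator on a Banach lattice and let $x_1,\dots,x_N$ be vectors of this lattice. Then
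$$
\Big\|\Big(\sum_j|Sx_j|^2\Big)^{1/2}\Big\|\le K_G\|S\|\,\Big\|\Big(\sum_j|x_j|^2\Big)^{1/2}\Big\|,
$$
where $K_G<2$ is Grothendieck's constant.
\end{thm}

Put $d=d_X$ and take a Euclidean norm $N$ with $N(x)\le\|x\|\le dN(x)$. Averaging $N^2$ over all changes of signs preserves these inequalities and makes the basis orthogonal. Rescaling the basis affects neither the coordinate projections nor the diagonal of an operator. Up to the end of the proof of Theorem~\ref{thm-main}, we may therefore assume that
\begin{equation}\label{eq-position}
\|x\|_2\le\|x\|\le d\|x\|_2\qquad\text{for all }x\in\R^n.
\end{equation}

We begin with a change of density. Results of this type go back to Johnson and Jones \cite{JJ} for $L_p$ and to Rubio de Francia \cite{RdF} for lattices; see also \cite{BFT} on diagonal similarities. What we need in addition is a bound on the oscillation of the density.

\begin{prp}\label{prp-weight}
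Let $S_1,\dots,S_m$ be operators of norm at most $1$ on $X$. There is a diagonal matrix $D$ with diagonal entries in $[1,d]$ so that the $mn\times n$ matrix obtained by stacking $DS_1D^{-1},\dots,DS_mD^{-1}$ has Euclidean operator norm at most $4m$.
\end{prp}

\begin{proof}
Put $\lambda=4m$. It is enough to find $w\in[1,d^2]^n$ with
$$
\sum_{l\le m}S_l^*\diag(w)S_l\preceq\lambda^2\diag(w),
$$
since we may then take $D=\diag(\sqrt w)$. Suppose that there is no such $w$. By the minimax theorem, there is a positive semi-definite matrix $Q$ of trace one so that
\begin{equation}\label{eq-minimax}
\sum_{i\le n}w_i(a_i-\lambda^2b_i)>0\qquad\text{for all }w\in[1,d^2]^n,
\end{equation}
where $a_i=\sum_l(S_lQS_l^*)_{ii}$ and $b_i=Q_{ii}$.

Let $z_i=\max(\lambda^2b_i-a_i,0)$. We use \eqref{eq-minimax} with $w_i=d^2$ when $z_i>0$ and $w_i=1$ otherwise. This gives $d^2\sum_iz_i<\sum_ia_i$, and so by \eqref{eq-position}
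$$
\|\sqrt z\|\le d\|\sqrt z\|_2<\|\sqrt a\|_2\le\|\sqrt a\|.
$$
Since $\lambda\sqrt b\le\sqrt a+\sqrt z$, we get $\lambda\|\sqrt b\|<2\|\sqrt a\|$.

On the other hand, write $Q=\sum_jx_jx_j^*$. Then
$$
\sqrt b=\Big(\sum_j|x_j|^2\Big)^{1/2}\qquad\text{and}\qquad\sqrt a\le\sum_{l\le m}\Big(\sum_j|S_lx_j|^2\Big)^{1/2}.
$$
Theorem~\ref{thm-krivine} gives $\|\sqrt a\|\le2m\|\sqrt b\|$. This contradicts the choice of $\lambda$.
\end{proof}

Next we run the iteration of \cite{FY} on the stacked matrix, keeping both halves at each step. The outcome is a form of Euclidean paving for several matrices. Sharper estimates of this kind are in \cite{RS}, but they would change only our constants.

\begin{prp}\label{prp-iteration}
Let $R_1,\dots,R_m$ be $n\times n$ matrices with zero diagonal, and suppose that the matrix obtained by stacking them has Euclidean operator norm at most $\lambda$. For any integer $r\ge1$ there is a partition of $[n]$ into at most $r$ sets $\sigma$ with
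$$
\max_{l\le m}\|(R_l)_\sigma\|_{2\to2}\le10\sqrt m\,\lambda\, r^{-1/4}.
$$
\end{prp}

\begin{proof}
Choose $j$ with $4^j\le r<4^{j+1}$. We first make the columns short by a standard maximal cut argument. Give the pair $\{i,k\}$ the weight $\sum_l\big((R_l)_{ik}^2+(R_l)_{ki}^2\big)$. The pairs containing a given index have total weight at most $(m+1)\lambda^2\le 2m\lambda^2$.

Split $[n]$ into $2^j$ classes, possibly empty, so that the total weight of the pairs lying inside a class is minimal. Moving one index cannot decrease this quantity. Hence the weight joining any index to its own class is at most $2m\lambda^22^{-j}$.

Fix a class $\tau$ and let $B$ be obtained by stacking the matrices $(R_l)_\tau$. Then $\|B\|_{2\to2}\le\lambda$. As the diagonals vanish, the columns of $B$ have norm at most $\eta=\lambda\sqrt{2m}\,2^{-j/2}$. We apply \eqref{eq-halving} to $B$, then to each of the two halves, and so on $j$ times. This splits $\tau$ into $2^j$ sets $\sigma$ with
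$$
\|BP_\sigma\|_{2\to2}\le2^{-j/2}\lambda+\eta\sum_{i\ge0}2^{-i/2}\le2^{-j/2}\lambda+4\eta\le7\sqrt m\,\lambda\,2^{-j/2}.
$$
Each $(R_l)_\sigma$ is a submatrix of $BP_\sigma$. There are $4^j\le r$ sets in all, and $2^{-j/2}\le\sqrt2\,r^{-1/4}$.
\end{proof}

The two propositions combine into an estimate in which the distortion does not depend on the length of the product.

\begin{cor}\label{cor-products}
Let $S_1,\dots,S_m$ be operators on $X$ with zero diagonal and norm at most $1$. For any integer $r\ge1$ there is a partition of $[n]$ into at most $r$ sets $\sigma$ so that, for all $k\ge0$ and all $l_1,\dots,l_k\le m$,
$$
\|(S_{l_1})_\sigma\cdots(S_{l_k})_\sigma\|\le d_X^2\,\big(40\,m^{3/2}r^{-1/4}\big)^k.
$$
\end{cor}

\begin{proof}
Take $D$ from Proposition~\ref{prp-weight} and apply Proposition~\ref{prp-iteration} to $R_l=DS_lD^{-1}$ with $\lambda=4m$. Let $A$ be the product in the statement. Since $D$ commutes with $P_\sigma$, the matrix $DAD^{-1}$ is the product of the corresponding $(R_l)_\sigma$. Hence $\|DAD^{-1}\|_{2\to2}\le(40m^{3/2}r^{-1/4})^k$. Finally, \eqref{eq-position} gives for $x\in X_\sigma$
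$$
\|Ax\|\le d\|DAx\|_2\le d\,\|DAD^{-1}\|_{2\to2}\|Dx\|_2\le d^2\|DAD^{-1}\|_{2\to2}\|x\|. \qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}
Note that $M\ge1$. The operator $S=I-T$ has zero diagonal and $\|S\|\le2M$. We apply Corollary~\ref{cor-products} to $S/(2M)$. Since $80M\le r^{1/8}$, every set $\sigma$ of the partition satisfies
$$
\|S_\sigma^k\|\le\min\big\{(2M)^k,\ d^2r^{-k/8}\big\}\qquad\text{for all }k\ge0.
$$
In particular the series $\sum_kS_\sigma^k$ converges, and its sum is the inverse of $T_\sigma$.

Let $k_0=\lceil16\log d/\log r\rceil$, so that $d^2r^{-k_0/8}\le1$. We use the first bound for $k<k_0$ and the second one for $k\ge k_0$. This gives
$$
\|T_\sigma^{-1}\|\le\sum_{k<k_0}(2M)^k+\sum_{k\ge k_0}r^{-(k-k_0)/8}\le2\,(2M)^{16\log d/\log r}+2 .
$$
The theorem follows, since $1\le d\le\sqrt n$. $\square$

\vskip 10pt

The same proof gives one partition which serves $m$ operators with unit diagonal and norm at most $M$, with the same bound, as soon as $r\ge(80m^{3/2}M)^8$.

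\vskip 10pt

For the second theorem we need graphs of large girth with no large independent set. These are due to Erd\H{o}s \cite{Er}. We include his argument in order to control the degree and the number of vertices.

\begin{prp}\label{prp-graph}
Let $r\ge2$ and $g\ge3$ be integers and put $K=256r^2$. There is a graph on a set $\Omega$ with $K^{g+1}/2\le|\Omega|\le K^{g+1}$ which has maximal degree at most $8K$, has no cycle of length at most $g$, and in which every set of at least $|\Omega|/(2r)$ vertices contains a cycle.
\end{prp}

\begin{proof}
Take $\nu=K^{g+1}$ vertices and join each pair independently with probability $K/\nu$. The expected number of vertices of degree larger than $8K$ is at most $\nu/8$. The expected number of cycles of length at most $g$ is at most $\sum_{j\le g}K^j\le\nu/16$. So with probability at least $5/8$ the sum of these two numbers is smaller than $\nu/2$.

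The probability that there is an independent set of size $s=\lceil\nu/(8r)\rceil$ is at most
$$
2^\nu\exp\Big(-\frac K\nu\cdot\frac{s^2}4\Big)\le(2/e)^\nu<\frac12.
$$
Fix an outcome in the first event with no such independent set. Delete the vertices of large degree and one vertex from each short cycle, and let $\Omega$ be what remains. A set of at least $|\Omega|/(2r)\ge\nu/(4r)$ vertices without a cycle would span a forest. It would then contain an independent set of size $s$, which is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-example}}\label{sub-example}
Take the graph of Proposition~\ref{prp-graph} with $g=3L$, and let $\Delta=2^{11}r^2$ be the bound on its degrees. Fix a number $b\ge\Delta^2$. Here we will take $b=\Delta^2$, but a larger value is used in Section~\ref{sec-paving}. Let $A$ be the adjacency matrix of the graph divided by $b$. Let $\Pi$ be the set of simple paths $\pi=(v_0,\dots,v_L)$ with $L$ edges, and put $N=|\Pi|$. Every set of at least $|\Omega|/(2r)$ vertices contains a cycle of length larger than $3L$, and hence contains a member of $\Pi$.

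\vskip 10pt

\noindent{\it A weight for each path.} Given $\pi\in\Pi$, let $\dist_\pi$ be the distance in the graph from which the edges of $\pi$ have been removed. Since there is no cycle of length at most $3L$, we have $\dist_\pi(v_i,v_j)\ge2L$ for $i\ne j$. Define
$$
h_\pi(u)=\min\Big\{L,\ \min_{0\le i\le L}\big(i+\tfrac12\dist_\pi(u,v_i)\big)\Big\},\qquad u\in\Omega.
$$
Then $0\le h_\pi\le L$ and $h_\pi(v_i)=i$. Moreover, $h_\pi$ changes by at most $1/2$ along any edge which is not an edge of $\pi$. For $f\in\R^\Omega$ put $\|f\|_\pi=\|D_\pi f\|_q$, where $D_\pi=\diag(b^{h_\pi})$. Clearly
\begin{equation}\label{eq-compare}
\|f\|_{\pi'}\le b^L\|f\|_\pi\qquad\text{for all }\pi,\pi'\in\Pi.
\end{equation}

For adjacent $u,u'$, the entry $(u,u')$ of $D_\pi AD_\pi^{-1}$ is $b^{h_\pi(u)-h_\pi(u')-1}$. It equals $1$ if $(u,u')=(v_{i+1},v_i)$ for some $i$, and is at most $b^{-1/2}$ otherwise. Thus
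\begin{equation}\label{eq-shift}
D_\pi AD_\pi^{-1}=J+R,\qquad \|R\|_{q\to q}\le\Delta b^{-1/2}\le1,
\end{equation}
where $J$ sends $e_{v_i}$ to $e_{v_{i+1}}$ for $i<L$ and annihilates the other basis vectors. The bound on $R$ holds because its entries are non-negative and its row and column sums are at most $\Delta b^{-1/2}$. In particular,
\begin{equation}\label{eq-bounded}
\|Af\|_\pi\le2\|f\|_\pi\qquad\text{for all }\pi\in\Pi.
\end{equation}

\vskip 10pt

\noindent{\it The space and the operator.} Put $\kappa=\lceil(Nb^L)^{1/\gamma}\rceil$ and choose a prime $t$ with $2rN\kappa\le t\le4rN\kappa$. The plane $W=\Z_t^2$ has $t+1\ge N$ directions. Assign a different direction to each $\pi\in\Pi$, and let $\mathcal L_\pi$ be the partition of $W$ into the $t$ lines of that direction. Lines belonging to different partitions meet in exactly one point.

For $x\in\R^{\Omega\times W}$ and a line $\ell$, define $x_\ell\in\R^\Omega$ by $x_\ell(u)=\big(\sum_{w\in\ell}|x(u,w)|^p\big)^{1/p}$. Let $X$ be $\R^{\Omega\times W}$ with the norm
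$$
\|x\|=\Big(\sum_{\pi\in\Pi}\ \sum_{\ell\in\mathcal L_\pi}\|x_\ell\|_\pi^q\Big)^{1/q}.
$$
For $p=2$, this is a norm given by partitions and weights in the sense of Alspach and Tong \cite{AT}. The map which sends $x$ to the family of vectors $\big(b^{h_\pi(u)}x(u,w)\big)_{w\in\ell}$, indexed by $(\pi,\ell,u)$, is a lattice isometry into $\ell_q(\ell_p)$.

Let $S$ act by $A$ on the first variable:
$$
(Sx)(u,w)=\sum_{u'\in\Omega}A_{uu'}\,x(u',w).
$$
It has zero diagonal and non-negative entries. Minkowski's inequality gives $(Sx)_\ell\le Ax_\ell$ for every line $\ell$. By \eqref{eq-bounded}, $\|S\|\le2$.

\vskip 10pt

\noindent{\it Every large set contains a shift.} Let $n=|\Omega|t^2$ and let $\sigma\subset\Omega\times W$ satisfy $|\sigma|\ge n/r$. For at least $t^2/(2r)$ points $w\in W$, the section $\{u:(u,w)\in\sigma\}$ has at least $|\Omega|/(2r)$ elements, and so contains a path from $\Pi$. Some path $\pi=(v_0,\dots,v_L)$ therefore occurs for at least $t^2/(2rN)$ points. Some line of $\mathcal L_\pi$ contains at least $t/(2rN)\ge\kappa$ of these points. We have found a subset $\Lambda$ of a line of $\mathcal L_\pi$ with
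$$
|\Lambda|=\kappa\qquad\text{and}\qquad\{v_0,\dots,v_L\}\times\Lambda\subset\sigma.
$$

For $\pi'\ne\pi$, the points of $\Lambda$ lie on distinct lines of $\mathcal L_{\pi'}$. Hence, for any $f\in\R^\Omega$,
$$
\|f\otimes\one_\Lambda\|^q=\kappa^{q/p}\|f\|_\pi^q+\kappa\sum_{\pi'\ne\pi}\|f\|_{\pi'}^q .
$$
By \eqref{eq-compare}, the second term is at most $\kappa^{-q\gamma}Nb^{Lq}$ times the first, and this factor is at most $1$ by the choice of $\kappa$. It follows that
\begin{equation}\label{eq-copy}
\kappa^{1/p}\|f\|_\pi\le\|f\otimes\one_\Lambda\|\le2\kappa^{1/p}\|f\|_\pi .
\end{equation}

Consider the vectors $y_i=\kappa^{-1/p}b^{-i}e_{v_i}\otimes\one_\Lambda\in X_\sigma$ for $0\le i\le L$. By \eqref{eq-copy}, $1\le\|y_i\|\le2$. Since $S$ has non-negative entries, $S_\sigma y_i\ge y_{i+1}$ coordinatewise for $i<L$. This shows that $\|S_\sigma\|\ge1/2$.

For $0\le\lambda\le r$, the row sums of $\lambda S_\sigma$ are at most $r\Delta/b<1$. So $(I-\lambda S)_\sigma$ is invertible, and its inverse is the sum of the Neumann series. All terms of this series have non-negative entries, whence
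$$
\big((I-\lambda S)_\sigma\big)^{-1}y_0\ge\lambda^LS_\sigma^Ly_0\ge\lambda^Ly_L .
$$
The inverse therefore has norm at least $\lambda^L/2$.

\vskip 10pt

\noindent{\it The dimension.} Take $b=\Delta^2$. We have $r^L\le|\Omega|\le\Delta^{4L}$ and $N\le|\Omega|\Delta^L\le\Delta^{5L}$. As $\gamma\le1$, this gives $\kappa\le2\Delta^{7L/\gamma}$ and $t\le\Delta^{13L/\gamma}$. Finally $\Delta\le r^{13}$, so that
$$
r^L\le n=|\Omega|t^2\le\Delta^{30L/\gamma}\le r^{400L/\gamma},
$$
as required. $\square$

\bigskip

\section{The optimal size of an invertible submatrix}\label{sec-size}

We now return to the setting of \cite[Section 6]{BT}, where one asks for a single set of size $n^{1-\e}$. The next statement determines the growth of the best constant as $\e\to0$. It also describes how this constant depends on the distance of the class of spaces from Hilbert space.

\begin{cor}\label{cor-size}
Let $1\le p\le2\le q<\infty$ with $\gamma=1/p-1/q>0$, and let $M\ge6$ and $0<\e\le\gamma/400$. Consider operators $T$ with unit diagonal and $\|T\|\le M$, acting on $n$-dimensional $p$-convex and $q$-concave spaces.

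{\rm (i)} If $n^\e\ge2(80M)^8$, then every such $T$ admits a set $\sigma$ with $|\sigma|\ge n^{1-\e}$ and
$$
\|T_\sigma^{-1}\|\le4\,(2M)^{32\gamma/\e}.
$$
With $1/2$ in place of $\gamma$, this holds for every $1$-unconditional basis.

{\rm (ii)} For infinitely many $n$, there is such a $T$ for which every set $\sigma$ with $|\sigma|\ge n^{1-\e}$ satisfies
$$
\|T_\sigma^{-1}\|\ge\tfrac12M^{\gamma/(1600\e)}.
$$
\end{cor}

\begin{proof}
For (i), apply Theorem~\ref{thm-main} with $r=\lfloor n^\e\rfloor\ge n^{\e/2}$ and take the largest set of the partition. Then use \eqref{eq-dist} in the first case and $d_X\le\sqrt n$ in the second.

For (ii), apply Theorem~\ref{thm-example} with $L=\lfloor\gamma/(400\e)\rfloor\ge\gamma/(800\e)$ and any integer $r\ge M$. The operator $T=I-\sqrt M\,S$ has unit diagonal and $\|T\|\le1+2\sqrt M\le M$. Since $n\le r^{1/\e}$, a set of size at least $n^{1-\e}$ has size at least $n/r$. For such a set, $\|T_\sigma^{-1}\|\ge M^{L/2}/2$. Letting $r\to\infty$ gives arbitrarily large $n$.
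\end{proof}

The same operators settle the proportional case. Fix $r\ge(80M)^8$ and let $L\to\infty$. Then every set of size at least $n/r$ satisfies
$$
\|T_\sigma^{-1}\|\ge\tfrac12M^{\gamma\log n/(800\log r)},
$$
while Theorem~\ref{thm-main} always provides a partition into $r$ sets with
$$
\|T_\sigma^{-1}\|\le4\,(2M)^{16\gamma\log n/\log r}.
$$
So on sets of proportional size, the inverse grows like a power of the dimension in the worst case. The exponent has order $\gamma\log M/\log r$, and it vanishes in the Hilbertian limit $\gamma\to0$. We have not determined the best absolute constant in this exponent.

\bigskip

\section{Paving}\label{sec-paving}

In Euclidean space one proves more than invertibility. A matrix $S$ with zero diagonal can be paved, that is, $[n]$ can be split into a bounded number of sets with $\|S_\sigma\|\le\e\|S\|$. It is natural to ask which other norms have this property (see the discussion in \cite{Bo}). For instance, Schechtman \cite{Sc} established it for the Schatten norms of index larger than $2$.

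\vskip 10pt

No condition of convexity and concavity with $p<q$ is sufficient. Indeed, Theorem~\ref{thm-example} with $L=1$ gives, for infinitely many $n$, a non-zero operator $S$ with
$$
\|S_\sigma\|\ge\|S\|/4\qquad\text{whenever }|\sigma|\ge n^{1-\gamma/400}.
$$
A paving with $\e<1/4$ thus needs more than $n^{\gamma/400}$ sets. For $p\le2\le q$ this has the right form, since $\lceil(40n^{2\gamma}/\e)^4\rceil$ sets suffice by Corollary~\ref{cor-products} and \eqref{eq-dist}. The example also shows that one cannot reach the size $n^{1-\e}$ for every $\e$ by making $T_\sigma$ close to the identity. This is why the proof of Theorem~\ref{thm-main} goes through powers.

\vskip 10pt

In infinite dimensions, even the weakest form of a partition theorem fails. In the next statement the image of $X_\sigma$ is not projected back onto $X_\sigma$.

\begin{thm}\label{thm-infinite}
Let $2<q<\infty$. There are a subspace $X$ of $L_q$ with a $1$-unconditional basis and an operator $T$ on $X$ with unit diagonal and $\|T\|\le5$, with the following property. Every finite partition of $\N$ contains a set $\sigma$ so that the restriction of $T$ to $X_\sigma$ is not an isomorphism onto its image. In particular, $I-T$ cannot be paved.
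\end{thm}

\begin{proof}
For $j\ge2$, let $X_j$ and $S_j$ be given by the construction of Section~\ref{sub-example} with $p=2$, $r=L=j$ and $b=(2^{L+1}\Delta)^2$. Let $\sigma$ contain at least a fraction $1/j$ of the coordinates of $X_j$, and take $\pi$ and $\Lambda$ as in that section. Put
$$
f=\sum_{i=0}^L2^ib^{-i}e_{v_i}.
$$
Then $\|f\|_\pi\ge2^L$ and $(I-2J)D_\pi f=e_{v_0}$. By \eqref{eq-shift},
$$
\|(I-2A)f\|_\pi\le1+2\Delta b^{-1/2}\|f\|_\pi\le2^{1-L}\|f\|_\pi .
$$
The vector $x=f\otimes\one_\Lambda$ is supported in $\sigma$, and \eqref{eq-copy} yields
\begin{equation}\label{eq-not-iso}
\|(I-2S_j)x\|\le2^{2-j}\|x\|.
\end{equation}

Let $X$ be the $\ell_q$-sum of the spaces $X_j$, and let $T$ be the direct sum of the operators $I-2S_j$. The space $X$ embeds isometrically into $\ell_q(\ell_2)$, and hence into $L_q$. In any finite partition of its basis, one set contains a fraction at least $1/j$ of the coordinates of $X_j$ for infinitely many $j$. By \eqref{eq-not-iso}, $T$ is not bounded from below on the span of this set. A paving of $I-T$ with blocks of norm at most $1/2$ would make $T$ bounded from below on every such span, so there is none.
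\end{proof}

This theorem concerns a specially constructed basis. It says nothing about the classical ones, such as the Haar basis of $L_q$.

\bigskip

\section{Complemented subspaces}\label{sec-compl}

A projection of large rank has many large diagonal entries. Theorem~\ref{thm-main} therefore shows that a large complemented subspace inherits a large part of the unconditional structure. No assumption of type or cotype is needed.

\begin{cor}\label{cor-compl}
Let $M\ge1$ and $\delta,\e\in(0,1)$. Let $X$ be an $n$-dimensional space with a $1$-unconditional basis, and let $Y$ be the range of a projection on $X$ of norm at most $M$, with $\dim Y\ge\delta n$. Then there is a set $\sigma$ with $|\sigma|\ge cn^{1-\e}$ so that $X_\sigma$ is $K$-isomorphic to a $K$-complemented subspace of $Y$. Here $c>0$ depends only on $M$ and $\delta$, and $K$ only on $M$, $\delta$ and $\e$.
\end{cor}

\begin{proof}
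Let $U$ be the projection. Its trace is $\dim Y$ and its diagonal entries are at most $M$. Hence the set $\tau=\{i:U_{ii}\ge\delta/2\}$ has at least $\delta n/(2M)$ elements. Dividing the rows of $U_\tau$ by their diagonal entries, we obtain an operator on $X_\tau$ with unit diagonal and norm at most $M'=2M/\delta$.

We apply Theorem~\ref{thm-main} with $r=\lceil\max\{n^\e,(80M')^8\}\rceil$ and let $\sigma\subset\tau$ be the largest set of the partition. Then
$$
|\sigma|\ge\frac{\delta n}{2Mr}\qquad\text{and}\qquad\|U_\sigma^{-1}\|\le\frac8\delta\,(2M')^{8/\e}.
$$
The composition of $U:X_\sigma\to Y$ with $U_\sigma^{-1}P_\sigma:Y\to X_\sigma$ is the identity of $X_\sigma$. The conclusion follows with $K=8M\delta^{-1}(2M')^{8/\e}$.
\end{proof}

If the basis is $1$-subsymmetric, then $X_\sigma$ is isometric to the span of the first $|\sigma|$ basis vectors. So whenever $X=Y\oplus Z$ with projections of norm at most $M$, one of the two summands contains a $K$-complemented, $K$-isomorphic copy of the span of the first $\lceil cn^{1-\e}\rceil$ vectors. The factorization theorem of \cite{Le} gives the exponent $1/4$ in this situation. Any exponent smaller than $1$ is now available, with a constant depending on the exponent.

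\bigskip

\end{document}
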